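\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[textwidth=15cm,textheight=21cm]{geometry}
\usepackage[colorlinks]{hyperref}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cO}{\mathcal{O}}
\DeclareMathOperator{\dist}{dist}

\title{Infinitely many solutions of arbitrary prescribed mass for $L^2$-supercritical NLS equations under Neumann boundary conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent We consider the problem
\[
-\Delta u+\lambda u=f(u)\ \text{ in }\Omega,\qquad \frac{\partial u}{\partial\nu}=0\ \text{ on }\partial\Omega,\qquad \int_\Omega u^2\,dx=c
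\]
in a bounded Lipschitz domain $\Omega\subset\R^N$, $N\ge3$. If $f$ is continuous, $f(t)=O(|t|)$ at the origin, and $f$ varies regularly at infinity like $|t|^{p-2}t$ with $2+\frac4N<p<2^*$, we prove that there are infinitely many positive solutions for every $c>0$. They have $k$ peaks, for any large $k$, and the peaks form an asymptotically optimal packing of $\Omega$. For small $c$ and smooth $\Omega$, the same assumptions give a mountain pass solution. For odd $C^1$ nonlinearities of power type we obtain infinitely many sign-changing solutions of every mass in the whole range $2<p\le2^*$. The last result also holds under Dirichlet conditions, where it answers a question of Soave.
\end{abstract}

{\small\noindent\textbf{Key Words:} Normalized solutions; Nonlinear Schr\"odinger equation; Neumann boundary conditions; Multi-peak solutions; Morse index.\\
\textbf{2020 Mathematics Subject Classification:} 35A15, 35J20, 35J61, 35Q55}

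\section{Introduction and main results}

We study weak solutions of the Neumann problem
\begin{equation}\label{eq}
\begin{cases}
-\Delta u+\lambda u=f(u)&\text{in }\Omega,\\
\dfrac{\partial u}{\partial\nu}=0&\text{on }\partial\Omega,
\end{cases}
\end{equation}
that satisfy
\begin{equation}\label{mass}
\int_\Omega u^2\,dx=c.
\end{equation}
Here $\Omega\subset\R^N$ $(N\ge3)$ is a bounded Lipschitz domain with outer normal $\nu$, the mass $c>0$ is prescribed, and $\lambda\in\R$ is unknown. Our treatment has three features:
\begin{itemize}
\item[(i)] The mass is arbitrary, and the domain needs no symmetry.
\item[(ii)] We find infinitely many positive solutions for $L^2$-supercritical nonlinearities that are merely continuous.
\item[(iii)] For sign-changing solutions we reach the Sobolev critical exponent, and we also cover Dirichlet conditions.
\end{itemize}

Problem \eqref{eq}--\eqref{mass} describes standing waves of the nonlinear Schr\"odinger equation (NLS), whose flow conserves the mass. It also arises from ergodic Mean Field Games with reflecting boundary, see \cite{PPVV}. Its solutions, called normalized solutions, are the critical points of
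\[
J(u):=\frac12\int_\Omega|\nabla u|^2dx-\int_\Omega F(u)\,dx\quad\text{on}\quad \mathcal S_c:=\{u\in H^1(\Omega):\|u\|_2^2=c\},
\]
where $F(t)=\int_0^tf$. Put $2_*:=2+\frac4N$ and $2^*:=\frac{2N}{N-2}$. If $f$ grows like $|t|^{p-2}t$ with $p>2_*$, then $J$ is unbounded below on $\mathcal S_c$, and it is hard to bound Palais--Smale sequences. In $\R^N$, Jeanjean \cite{J} overcame this by means of dilations, which are not available in a bounded domain.

The Dirichlet problem in bounded domains was studied by Noris, Tavares and Verzini \cite{NTV} and by Pierotti and Verzini \cite{PV}. For pure powers with $2_*\le p<2^*$, it is shown in \cite{PV} that solutions of bounded Morse index have bounded mass, and that every mass is attained in a box. In general domains, existence and multiplicity in this range have been obtained for small masses, see \cite{PV,GW,SZ}. Galant and Weth \cite{GW} reached all masses on compact metric graphs, and Soave \cite{S} did so in a ball; see \cite{WY} for $p\ge2^*$ in a ball. In \cite{S}, Soave asks whether every bounded domain carries at least one solution of every mass, for $2<p<2^*$. He also raises the case $p\ge 2^*$.

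Under Neumann conditions the constant $u_c:=(c/|\Omega|)^{1/2}$ is always a solution, so one looks for nonconstant solutions. For pure powers with $2_*<p<2^*$, Pellacci, Pistoia, Vaira and Verzini \cite{PPVV} constructed concentrating solutions of small mass. The work closest to ours is that of Chang, R\u adulescu and Zhang \cite{CRZ}. They assume that $\Omega$ is smooth and that
\begin{itemize}
\item[$(f_1)$] $f\in C^1(\R)$ and $f(t)=o(t)$ as $t\to0$;
\item[$(f_2)$] $f(t)/(|t|^{p-2}t)\to a_0>0$ as $|t|\to\infty$, where $p\in(2_*,2^*)$;
\item[$(f_3)$] $f'(t)\ge a_0(p-1)|t|^{p-2}$ for large $|t|$.
\end{itemize}
Their Theorem 1.1 gives one solution of mountain pass type, without information on its sign, when $c$ is small. An extension to a system, again for small mass, is in \cite{CLSZ}.

We remove the restriction on $c$, and we use the following assumptions:
\begin{itemize}
\item[$(h_1)$] $f\in C(\R)$ and $f(t)=O(|t|)$ as $t\to0$;
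\item[$(h_2)$] $f(s)>0$ for large $s$, and there is $p\in(2_*,2^*)$ such that
\[
\lim_{s\to+\infty}\frac{f(st)}{f(s)}=|t|^{p-2}t\qquad\forall t\in\R.
\]
\end{itemize}
These follow from $(f_1)$--$(f_2)$, and they also allow $f(t)=|t|^{p-2}t\,\ln^a(2+|t|)$, $a\in\R$. Nothing replaces $(f_3)$. Let $U$ be the positive radial $H^1$ solution of $-\Delta U+U=U^{p-1}$ in $\R^N$, and let $r_k$ be the largest radius of $k$ disjoint equal balls contained in $\Omega$. Our main result reads as follows.

\begin{theorem}\label{T1}
Assume $(h_1)$--$(h_2)$ and let $c>0$ be arbitrary. For every large integer $k$, problem \eqref{eq}--\eqref{mass} has a solution $(u_k,\lambda_k)$ with $u_k>0$, and $\lambda_k\to+\infty$, $J(u_k)\to+\infty$. More precisely, there are numbers $s_k\to\infty$, radial functions $U^k\to U$ in $H^1(\R^N)$ and points $P^k_1,\dots,P^k_k\in\Omega$ such that, with $\eps_k=(s_k/f(s_k))^{1/2}$:
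\begin{itemize}
\item[(i)] $\lambda_k\eps_k^2\to1$, \ $ks_k^2\eps_k^N\to c/\|U\|_2^2$, \ and \ $\dfrac{J(u_k)}{\lambda_k}\to\dfrac{N(p-2)-4}{2(2N-(N-2)p)}\,c$;
\item[(ii)] $\big\|s_k^{-1}u_k(\eps_k\,\cdot)-\max_iU^k(\cdot-P_i^k/\eps_k)\big\|_{H^1(\Omega/\eps_k)}\to0$;
\item[(iii)] the $P_i^k$ are the centers of disjoint balls of radius $(1-o(1))r_k$ contained in $\Omega$.
\end{itemize}
\end{theorem}

\begin{remark}
Only the values of $f$ on $[0,\infty)$ matter in Theorem \ref{T1}, since $f$ may be replaced by its odd extension. The exponent $2_*$ is sharp. Indeed, let $f(t)=|t|^{p-2}t$. Integrating \eqref{eq} shows that a positive solution has $\lambda>0$, and the Gagliardo--Nirenberg inequality gives
\[
\|\nabla u\|_2^2+\lambda c\le C\,c^{\frac p2-\frac{N(p-2)}4}\|u\|_{H^1}^{N(p-2)/2}.
\]
So if $p<2_*$, or if $p=2_*$ and $c$ is small, the positive solutions of mass $c$ form a bounded set in $H^1(\Omega)\times\R$.
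\end{remark}

The weaker assumptions also suffice for the conclusion of \cite[Theorem 1.1]{CRZ}.

\begin{theorem}\label{T2}
Let $\Omega$ be smooth and assume $(h_1)$--$(h_2)$. There is $c^*>0$ such that, for every $c\in(0,c^*)$, there exist $w\in\mathcal S_c$ and a nonconstant solution $(u,\lambda)$ of \eqref{eq}--\eqref{mass} with
\[
J(u)=\inf_{\gamma\in\Gamma}\max_{t\in[0,1]}J(\gamma(t))>\max\{J(u_c),J(w)\},
\]
where $\Gamma$ is the set of paths in $\mathcal S_c$ from $u_c$ to $w$. If $f$ is odd, $u$ can be taken positive.
\end{theorem}

In view of \cite{PV}, one does not expect mountain pass solutions of large mass. Our last result concerns sign-changing solutions, and it requires
\begin{itemize}
\item[$(h_3)$] $f\in C^1(\R)$ is odd, and $f'(t)/|t|^{p-2}\to a>0$ as $|t|\to\infty$ for some $p\in(2,2^*]$.
\end{itemize}

\begin{theorem}\label{T3}
Assume $(h_3)$ and let $c>0$ be arbitrary. There is $C>0$ such that, for every large integer $k$, problem \eqref{eq}--\eqref{mass} has a sign-changing solution with
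\[
-Ck^{2/N}\le\lambda\le-C^{-1}k^{2/N}.
\]
In particular, there are infinitely many sign-changing solutions. The same holds with the boundary condition $u=0$, in any bounded domain.
\end{theorem}

This answers the first question of \cite{S} quoted above (see Remark \ref{plane} for $N=2$), and the second one for $p=2^*$. We do not treat $p>2^*$, nor positive solutions for $p=2^*$.

To prove Theorem \ref{T1}, we share the mass among $k$ peaks. Because $p>2_*$, narrow peaks carry little mass, and their mutual distances can be much larger than their width. The peaks attract each other and are attracted by the boundary, so the energy is largest near an optimal packing. At fixed frequency this mechanism is due to Gui and Wei \cite{GuW}, and to Lin, Ni and Wei \cite{LNW} and Ao, Wei and Zeng \cite{AWZ} for a growing number of peaks. Ackermann and Weth \cite{AW} distributed a prescribed mass among many bumps for the periodic NLS.

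The difficulty is that the rescaled nonlinearity is close to a power only in $C^0$, so the Lyapunov--Schmidt reduction does not apply. Moreover, a small error in each of the $k$ peaks could exceed their exponentially small interaction. The key is Lemma \ref{key}. By an integration by parts and Hardy's inequality, a $C^0$-small perturbation of the nonlinearity satisfies a Lipschitz bound at the ground state, with a small constant. We then replace the reduction by a linking argument for the Lagrangian functional (compare \cite{HT}). As in \cite{CPS}, we glue peaks by taking their maximum, and as in \cite{BJ}, we confine the deformation by a gradient estimate on an annular region. The proof of Theorem \ref{T3} is independent. It combines a penalization of the mass, in the spirit of \cite{BES}, with the Morse index method of Bahri and Lions \cite{BL} and Tanaka \cite{T}.

Section 2 deals with the rescaled problem, and Section 3 with the linking geometry. Theorems \ref{T1}, \ref{T2} and \ref{T3} are proved in Sections 4, 5 and 6. We write $\|\cdot\|_r$ and $\|\cdot\|$ for the $L^r$ and $H^1$ norms on the domain under consideration.

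\section{The rescaled problem and its ground states}

In Sections 2--5 we assume $(h_1)$--$(h_2)$, and we fix $q\in(p,2^*)$ and $\alpha=\min\{1,p-2\}$. For large $s$ put
\[
\eps_s:=\Big(\frac s{f(s)}\Big)^{1/2},\qquad\Omega_s:=\Omega/\eps_s,\qquad f_s(t):=\frac{f(st)}{f(s)}=|t|^{p-2}t+g_s(t),
\]
and let $F_s$, $G_s$ be the primitives of $f_s$, $g_s$ vanishing at $0$. For a regularly varying function $h$ of index $\varrho$, the convergence $h(st)/h(s)\to t^\varrho$ is uniform on $[1,\infty)$ if $\varrho<0$. It is uniform on $(0,1]$ if $\varrho>0$ and $h$ is bounded on bounded intervals \cite[Theorem 1.5.2]{BGT}. Applying this to $\pm f(\pm t)/t^{q-1}$ and $\pm f(\pm t)/t$, we get
\begin{equation}\label{g}
|g_s(t)|\le\omega_s(|t|+|t|^{q-1})\quad\forall t\in\R,\qquad\omega_s\to0\ \text{ as }s\to\infty.
\end{equation}
Both $\eps_s$ and $s^2\eps_s^N$ vary regularly with negative index, the latter because $p>2_*$. So they tend to $0$, and $|\ln\eps_s|=O(\ln s)$.

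The substitution $u(x)=s\,v(x/\eps_s)$, $\lambda=(1+\mu)\eps_s^{-2}$ turns \eqref{eq}--\eqref{mass} into
\begin{equation}\label{res}
-\Delta v+(1+\mu)v=f_s(v)\ \text{ in }\Omega_s,\qquad\frac{\partial v}{\partial\nu}=0,\qquad\int_{\Omega_s}v^2=\frac c{s^2\eps_s^N},
\end{equation}
and $J(u)=s^2\eps_s^{N-2}J_s(v)$, where $J_s(v):=\int_{\Omega_s}(\frac12|\nabla v|^2-F_s(v))$. From now on $s$ is large, and the positive constants $C$ and $\kappa$ do not depend on $s$. By scaling, the embeddings $H^1(\Omega_s)\subset L^r(\Omega_s)$, $2\le r\le2^*$, are uniform in $s$. We shall also use that, for bounded $a\ge0$,
\begin{equation}\label{taylor}
\big||a+t|^{p-2}(a+t)-a^{p-1}-(p-1)a^{p-2}t\big|\le C(|t|^{1+\alpha}+|t|^{p-1}).
\end{equation}

We recall some properties of $U$, see \cite{K} and \cite[Chapter 4]{AM}. It is smooth and decays exponentially with its derivatives, $U'(r)<0$ for $r>0$, and $U''(0)<0$. The operator $L:=-\Delta+1-(p-1)U^{p-2}$ is an isomorphism from the radial subspace of $H^1(\R^N)$ onto its dual. Moreover, $\langle L\phi,\phi\rangle\ge\kappa\|\phi\|^2$ if $\phi$ is $L^2$-orthogonal to $U^{p-1}$ and to all $U^{p-2}\partial_jU$. We put $m:=\|U\|_2^2$. The Pohozaev identity gives
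\begin{equation}\label{poho}
\|\nabla U\|_2^2=\gamma_p\|U\|_p^p,\qquad m=(1-\gamma_p)\|U\|_p^p,\qquad\gamma_p:=\frac{N(p-2)}{2p}>\frac2p.
\end{equation}

\begin{lemma}\label{sign}
There is $\delta_0>0$ with the following property. Let $v\ne0$ be an $H^1$ solution of $-\Delta v+(1+\mu)v=f_s(v)$ in $\R^N$, or in $\Omega_s$ with Neumann conditions. If $|\mu|\le\frac12$ and $\|v-W\|\le\delta_0$ for some $W\ge0$, then $v>0$.
\end{lemma}

\begin{proof}
The negative part satisfies $v^-\le|v-W|$. Testing with it gives $\frac12\|v^-\|^2\le C(\omega_s+\delta_0^{p-2})\|v^-\|^2$, so $v\ge0$. As $v$ is locally bounded and $f_s(t)=O(t)$, the strong maximum principle applies.
\end{proof}

\begin{lemma}\label{profile}
There is $r_0>0$ such that the equation $-\Delta v+v=f_s(v)$ in $\R^N$ has a radial solution with $\|v-U\|\le r_0$. Any such solution $U_s$ is positive, $U_s\to U$ in $H^1(\R^N)$ and uniformly as $s\to\infty$, and
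\begin{equation}\label{Us}
\frac1C\,\frac r{1+r}\,U_s(r)\le-U_s'(r)\le C\frac r{1+r}\,U_s(r),\qquad|U_s''(r)|\le CU_s(r)\qquad\forall r>0.
\end{equation}
\end{lemma}

\begin{proof}
A radial function $U+\phi$ is a solution if and only if
\[
\phi=T_s\phi:=L^{-1}\big[f_s(U+\phi)-U^{p-1}-(p-1)U^{p-2}\phi\big].
\]
By \eqref{g} and \eqref{taylor}, $\|T_s\phi\|\le C(\|\phi\|^{1+\alpha}+\omega_s)$ for $\|\phi\|\le1$. So $T_s$ maps a small ball $\{\|\phi\|\le r_0\}$, with $r_0\le\delta_0$, into itself. It is weakly continuous there, and the Schauder--Tychonoff theorem gives a fixed point. Every fixed point has $\|\phi\|\le C\omega_s$. Elliptic estimates give uniform convergence, and Lemma \ref{sign} gives $U_s>0$.

Fix $R_0\ge N-1$ such that $a_s:=1-f_s(U_s)/U_s\in[\frac12,\frac32]$ for $r\ge R_0$. On $(0,R_0]$,
\[
-\frac{U_s'(r)}r=r^{-N}\int_0^r\tau^{N-1}\big(f_s(U_s)-U_s\big)\,d\tau\longrightarrow-\frac{U'(r)}r\ge\kappa
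\]
uniformly. On $[R_0,\infty)$ the function $r^{N-1}U_s'$ increases and $U_s$ tends to zero, so $y:=-U_s'/U_s>0$. It satisfies $y'=y^2-\frac{N-1}ry-a_s$. If $y\le\frac12$ at some point, then $y'\le-\frac14$ from there on, and $y$ would vanish. If $y\ge3$ at some point, then $y'\ge y^2/2$ from there on, and $y$ would blow up. Hence $\frac12\le y\le3$. This proves the bounds on $U_s'$, and the equation gives the bound on $U_s''$.
\end{proof}

By \eqref{Us}, $U_s$ decays exponentially and is bounded in $H^2(\R^N)$, uniformly in $s$, and
\begin{equation}\label{harnack}
|\nabla U_s|\le CU_s,\qquad U_s(x)\le CU_s(y)\quad\text{if }|x-y|\le2.
\end{equation}
The next lemma replaces all assumptions on $f'$.

\begin{lemma}\label{key}
Let $\cO\supset B_1(0)$ be open, $\phi\in H^1(\cO)$ and $\psi\in H^1_0(\cO)$. Then
\[
\Big|\int_\cO\big(g_s(U_s+\phi)-g_s(U_s)\big)\psi\Big|\le C\omega_s\Big(\|\phi\|\,\|\psi\|+\int_\cO|\phi|^{q-1}|\psi|\Big),
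\]
with $C$ independent of $\cO$.
\end{lemma}

\begin{proof}
Suppose first that $|\phi|\le U_s$. By density we may take $\psi\in C_c^\infty(\cO\setminus\{0\})$. Put
\[
X:=\frac{\nabla U_s}{|\nabla U_s|^2},\qquad h:=G_s(U_s+\phi)-G_s(U_s),\qquad a(x):=1+\frac1{|x|}.
\]
Since $\operatorname{div}X=\frac{N-1}{rU_s'}-\frac{U_s''}{(U_s')^2}$, it follows from \eqref{Us} and \eqref{g} that
\[
|X|\le\frac{Ca}{U_s},\qquad|\operatorname{div}X|\le\frac{Ca^2}{U_s},\qquad|h|\le C\omega_sU_s|\phi|,\qquad|g_s(U_s+\phi)|\le C\omega_sU_s.
\]
As $X\cdot\nabla U_s=1$, the chain rule gives
\[
g_s(U_s+\phi)-g_s(U_s)=X\cdot\nabla h-g_s(U_s+\phi)\,X\cdot\nabla\phi.
\]
We multiply by $\psi$ and integrate the first term by parts. The result is bounded by
\[
C\omega_s\int_\cO\big(a^2|\phi||\psi|+a|\phi||\nabla\psi|+a|\psi||\nabla\phi|\big)\le C\omega_s\|\phi\|\,\|\psi\|,
\]
where we used Hardy's inequality in $H^1(B_1(0))$, valid for $N\ge3$.

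For general $\phi$, apply this to $\tilde\phi:=\max\{-U_s,\min\{\phi,U_s\}\}$. By \eqref{harnack}, $\|\tilde\phi\|\le C\|\phi\|$. Where $\tilde\phi\ne\phi$ we have $U_s<|\phi|$, and therefore $|g_s(U_s+\phi)-g_s(U_s+\tilde\phi)|\le C\omega_s(|\phi|+|\phi|^{q-1})$.
\end{proof}

\begin{lemma}\label{cont}
The solution $U_s$ of Lemma \ref{profile} is unique, and $m_s:=\|U_s\|_2^2$ is continuous in $s$.
\end{lemma}

\begin{proof}
If $U_s+\phi$ is another such solution, then $\|\phi\|\le C\omega_s$. Subtracting the equations and using \eqref{taylor} and Lemma \ref{key}, we get
\[
\|L\phi\|_{H^{-1}}\le C\big(\|\phi\|^\alpha+\|U_s^{p-2}-U^{p-2}\|_\infty+\omega_s\big)\|\phi\|,
\]
so $\phi=0$. If $s_n\to s$, uniqueness shows that $U_s$ is the only weak limit point of $\{U_{s_n}\}$. The uniform decay then gives $m_{s_n}\to m_s$.
\end{proof}

Let $V_0:=\frac1{p-2}U+\frac12x\cdot\nabla U$. For a radial cut-off function $\chi\in C_c^\infty(\R^N,[0,1])$, put
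\[
Y:=\chi U,\qquad V:=\chi V_0,\qquad Z_0:=\chi U^{p-1},\qquad Z_j:=\chi U^{p-2}\partial_jU\quad(1\le j\le N).
\]
For $R>0$, put $\mathcal L_s(\phi):=\int_{B_R}(|\nabla\phi|^2+\phi^2-(p-1)U_s^{p-2}\phi^2)$.

\begin{lemma}\label{lin}
One can fix $\chi$ and $R\ge1$, with $\operatorname{supp}\chi\subset B_R$, so that for all large $s$:
\begin{itemize}
\item[(i)] $\mathcal L_s(\phi)\ge\kappa\|\phi\|^2$ if $\phi\in H^1(B_R)$ and $\int\phi Z_j=0$ for $0\le j\le N$;
\item[(ii)] $\mathcal L_s(tY+\mu V)+2\mu\int U_s(tY+\mu V)\le-\kappa(t^2+\mu^2)$ for all $t,\mu\in\R$;
\item[(iii)] $|f_s(t)|\le t/2$ and $(p-1)t^{p-2}\le\frac12$ for $0\le t\le U_s(R)$.
\end{itemize}
\end{lemma}

\begin{proof}
Part (iii) holds for large $R$. Since $U_s\to U$ uniformly, it suffices to prove (i) and (ii) with $U$ in place of $U_s$. We have $LU=-(p-2)U^{p-1}$ and $LV_0=-U$. So, for $\phi=tU+\mu V_0$,
\[
\langle L\phi,\phi\rangle+2\mu\int U\phi=-(p-2)\|U\|_p^p\,t^2-\Big(\frac N4-\frac1{p-2}\Big)m\,\mu^2.
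\]
This is negative definite because $p>2_*$. Take $\chi=\chi_0(\cdot/\ell)$, with $\chi_0=1$ near $0$ and $\ell$ large. By continuity, (ii) holds, and $L$ is coercive on $\{\phi\in H^1(\R^N):\int\phi Z_j=0,\ 0\le j\le N\}$.

If (i) failed for a sequence $R_n\to\infty$, there would be $\phi_n$, orthogonal to all $Z_j$, with $\|\phi_n\|_{H^1(B_{R_n})}=1\le(p-1)\int U^{p-2}\phi_n^2+o(1)$. A local weak limit $\phi$ would satisfy $\|\phi\|^2\le1\le(p-1)\int U^{p-2}\phi^2$, contrary to coercivity.
\end{proof}

\section{Linking geometry}

Fix $c>0$. By Lemma \ref{cont}, the function $s\mapsto c/(m_ss^2\eps_s^N)$ is continuous, and it tends to infinity. Hence for every large $k$ there is $s=s_k$ with
\begin{equation}\label{ks}
k\,m_s\,s^2\eps_s^N=c,
\end{equation}
and $s_k\to\infty$. In Sections 3 and 4 we take $s=s_k$ with $k$ large. Unless we say otherwise, constants are independent of $k$. On $\cX:=\R\times H^1(\Omega_s)$, with the norm $\|(\mu,\phi)\|^2:=k\mu^2+\|\phi\|^2$, consider the $C^1$ functional
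\[
\Phi(\mu,v):=\int_{\Omega_s}\Big(\frac12|\nabla v|^2+\frac12v^2-F_s(v)\Big)+\frac\mu2\Big(\int_{\Omega_s}v^2-km_s\Big).
\]
Its critical points solve \eqref{res}. We put $E_s:=\int_{\R^N}(\frac12|\nabla U_s|^2+\frac12U_s^2-F_s(U_s))$ and $b:=kE_s$.

A \emph{configuration} is a $k$-tuple $Q=(Q_1,\dots,Q_k)$ of distinct points of $\Omega_s$. Let $\rho(Q)$ be the largest $\rho$ for which the balls $B_\rho(Q_i)$ are disjoint and contained in $\Omega_s$. Put
\begin{gather*}
U_i:=U_s(\cdot-Q_i),\qquad W_Q:=\max_iU_i,\qquad z_Q:=(0,W_Q)\in\cX,\\
\cV_i:=\{x\in\Omega_s:|x-Q_i|<|x-Q_j|\ \ \forall j\ne i\}.
\end{gather*}
Then $W_Q=U_i$ on the cell $\cV_i$, and $z_Q$ depends continuously on $Q$. We measure the interaction of the peaks with each other and with the boundary by the lost mass
\[
D(Q):=km_s-\int_{\Omega_s}W_Q^2=\sum_i\int_{\R^N\setminus\cV_i}U_i^2>0.
\]
Finally, let $\zeta(x):=\min\{1,\dist(x,\R^N\setminus\bigcup_i\cV_i)\}$. If $\psi\in H^1(\Omega_s)$, then $\zeta\psi\in H_0^1(\cV_i)$ for every $i$.

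\begin{lemma}\label{collar}
For every configuration $Q$,
\[
\frac1CU_s(\rho(Q))^2\le D(Q)\le k\int_{|x|>\rho(Q)}U_s^2,\qquad\int_{\Omega_s\cap\{\zeta<1\}}W_Q^2\le CD(Q).
\]
\end{lemma}

\begin{proof}
The upper bound on $D(Q)$ holds because $B_{\rho(Q)}(Q_i)\subset\cV_i$. A point $y\notin\cV_i$ lies outside $\Omega_s$ or in a closed half-space disjoint from $\cV_i$. Since $\Omega$ is Lipschitz, $|B_1(y)\setminus\cV_i|\ge\kappa$ in both cases. By \eqref{harnack},
\[
U_i(x)^2\le C\int_{B_2(x)\setminus\cV_i}U_i^2\qquad\text{whenever }\dist(x,\R^N\setminus\cV_i)\le1.
\]
Choosing $i$ and $x\notin\cV_i$ with $|x-Q_i|=\rho(Q)$ gives the lower bound. Integrating in $x$ and summing over $i$ gives the last inequality.
\end{proof}

Thus, for small $\delta>0$, the set $\{Q:D(Q)\le\delta^2\}$ is compact, and $\rho(Q)\ge R+2$ on it. For such $Q$ we introduce the subspaces
\begin{align*}
\cX_Q^-&:=\Big\{\Big(\mu,\sum_i(t_iY+\mu V)(\cdot-Q_i)\Big):\ \mu\in\R,\ t\in\R^k\Big\},\\
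\cX_Q^+&:=\Big\{(0,\phi):\ \int\phi\,Z_j(\cdot-Q_i)=0\ \text{ for }1\le i\le k,\ 0\le j\le N\Big\}.
\end{align*}
On $\cX_Q^-$ the squared norm is comparable to $k\mu^2+|t|^2$. For $w=(\mu,\phi)$ and $\tilde w=(\tilde\mu,\psi)$, let
\[
B_Q(w,\tilde w):=\int_{\Omega_s}\big(\nabla\phi\cdot\nabla\psi+\phi\psi-(p-1)W_Q^{p-2}\phi\psi+\mu W_Q\psi+\tilde\mu W_Q\phi\big).
\]
We use Lemma \ref{lin}(i)--(ii) in each ball $B_R(Q_i)$, and Lemma \ref{lin}(iii) outside these balls. This gives
\begin{equation}\label{B}
\pm B_Q(w^\pm,w^\pm)\ge\kappa\|w^\pm\|^2\qquad\forall w^\pm\in\cX_Q^\pm.
\end{equation}

\begin{lemma}\label{exp}
Let $\delta>0$ be small, $D=D(Q)\le\delta^2$ and $\|w\|\le2\delta$. Then
\begin{itemize}
\item[(i)] $b-CD\le\Phi(z_Q)\le b-D/4$;
\item[(ii)] $\|\Phi'(z_Q)\|\le C\sqrt D$, and $|\Phi'(z_Q)w^-|\le D\|w^-\|$ for $w^-\in\cX_Q^-$;
\item[(iii)] for all $\tilde w\in\cX$,
\[
|\Phi'(z_Q+w)\tilde w-\Phi'(z_Q)\tilde w-B_Q(w,\tilde w)|\le C(\omega_s+\delta^\alpha)(\|w\|+\sqrt D)\|\tilde w\|.
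\]
\end{itemize}
\end{lemma}

\begin{proof}
Write $W=W_Q$. We have
\[
b-\Phi(z_Q)=\sum_i\int_{\R^N\setminus\cV_i}\Big(\frac12|\nabla U_i|^2+\frac12U_i^2-F_s(U_i)\Big).
\]
By \eqref{harnack} and Lemma \ref{lin}(iii), the integrand lies between $U_i^2/4$ and $CU_i^2$. This is (i). Next,
\[
\Phi'(z_Q)(\tilde\mu,\psi)=\int_{\Omega_s}\big(\nabla W\cdot\nabla\psi+W\psi-f_s(W)\psi\big)-\frac{\tilde\mu}2D.
\]
By the equation for $U_s$, the integral vanishes if $\psi\in H_0^1(\cV_i)$ for all $i$. This proves the second part of (ii). It also allows us to replace $\psi$ by $(1-\zeta)\psi$, so the first part follows from Lemma \ref{collar}.

The expression inside the modulus in (iii) equals
\[
-\int_{\Omega_s}\big(f_s(W+\phi)-f_s(W)-(p-1)W^{p-2}\phi\big)\psi+\mu\int_{\Omega_s}\phi\psi+\frac{\tilde\mu}2\int_{\Omega_s}\phi^2.
\]
By \eqref{taylor}, the terms that do not involve $g_s$ are bounded by $C\|w\|^{1+\alpha}\|\tilde w\|$. In the remaining term $\int(g_s(W+\phi)-g_s(W))\psi$ we split $\psi=\zeta\psi+(1-\zeta)\psi$. For the first part we apply Lemma \ref{key} in each cell and sum, using the Cauchy--Schwarz and Sobolev inequalities. This gives $C\omega_s\|\phi\|\|\psi\|$. For the second part we use
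\[
|g_s(W+\phi)-g_s(W)|\le C\omega_s(W+|\phi|+|\phi|^{q-1})
\]
and Lemma \ref{collar}. This gives $C\omega_s(\sqrt D+\|\phi\|)\|\psi\|$.
\end{proof}

\begin{proposition}\label{link}
There are $\delta,\kappa,C_1>0$ such that, if $D(Q)\le\delta^2$, $w^\pm\in\cX_Q^\pm$, $\|w^\pm\|\le\delta$ and $w=w^-+w^+$, then
\begin{align}
\Phi(z_Q+w)&\le b-\kappa\big(D(Q)+\|w^-\|^2+\|w^+\|^2\big)+\Phi'(z_Q+w)w^+,\label{up}\\
\Phi(z_Q+w^+)&\ge b-C_1D(Q)+\kappa\|w^+\|^2.\label{low}
\end{align}
\end{proposition}

\begin{proof}
Integrating Lemma \ref{exp}(iii) along a segment, we obtain
\[
\Phi(z_Q+w)=\Phi(z_Q)+\Phi'(z_Q)w+\tfrac12B_Q(w,w)+\mathcal R,
\]
where $|\mathcal R|\le C(\omega_s+\delta^\alpha)(D(Q)+\|w^-\|^2+\|w^+\|^2)$. For $w^-=0$, this gives \eqref{low} by \eqref{B}, Lemma \ref{exp}(i)--(ii) and Young's inequality. Now subtract the expansion of $\Phi'(z_Q+w)w^+$ given by Lemma \ref{exp}(iii). The mixed terms cancel, and
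\[
\Phi(z_Q+w)-\Phi'(z_Q+w)w^+=\Phi(z_Q)+\Phi'(z_Q)w^-+\tfrac12B_Q(w^-,w^-)-\tfrac12B_Q(w^+,w^+)+\mathcal R',
\]
where $\mathcal R'$ obeys the same bound as $\mathcal R$. Since $|\Phi'(z_Q)w^-|\le\delta D(Q)$, inequality \eqref{up} follows for small $\delta$.
\end{proof}

We fix this $\delta$, and define a $1$-Lipschitz function on $\cX$ by
\[
d(z):=\inf_Q\big(\|z-z_Q\|^2+D(Q)\big)^{1/2}.
\]

\begin{proposition}\label{grad}
There are $\delta_1,C_2>0$ such that
\[
d(z)\le\delta_1\quad\Longrightarrow\quad d(z)^2\le C_2\big(\max\{b-\Phi(z),0\}+\|\Phi'(z)\|^2\big).
\]
\end{proposition}

\begin{proof}
Let $z=(\mu,v)$ and choose $Q$ with $\|z-z_Q\|^2+D(Q)\le4\delta_1^2$. We first move the points $Q_i$ so as to gain orthogonality conditions. For $|h|\le1$ consider the map
\[
h\longmapsto\Big(\int v(x+Q_i)Z_j(x-h)\,dx\Big)_{1\le j\le N}.
\]
It is $C^1$-close to the same map with $U$ in place of $v(\cdot+Q_i)$, whose differential at $0$ is a positive multiple of the identity. As $U_s$ is radial, its value at $0$ is $O(\|v-W_Q\|_{L^2(\cV_i)})$. Hence, for small $\delta_1$, it has a zero $h_i$ with $|h_i|\le C\|v-W_Q\|_{L^2(\cV_i)}\le1$.

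Let $Q_i':=Q_i+h_i$, with associated functions $U_i'$ and cells $\cV_i'$. By \eqref{harnack}, $U_i'$ is comparable to $U_i$, and so $W_{Q'}$ is comparable to $W_Q$. Since $W_{Q'}\ge U_i'$ on $\cV_i$,
\[
D(Q')\le\sum_i\int_{\R^N\setminus\cV_i}(U_i')^2\le CD(Q).
\]
On $\cV_i\cap\cV_i'$ we have $W_Q-W_{Q'}=U_i-U_i'$. On $\cV_i\setminus\cV_i'$, both $W_Q$ and $W_{Q'}$, and their gradients, are bounded by $CU_i'$. Therefore
\[
\|W_Q-W_{Q'}\|^2\le C\sum_i|h_i|^2+CD(Q')\le C\delta_1^2.
\]

So $w=(\mu,\phi):=z-z_{Q'}$ satisfies $\|w\|^2+D(Q')\le C\delta_1^2$, and $\int\phi Z_j(\cdot-Q_i')=0$ for $j\ge1$. Define $t_i$ by $\int(\phi(\cdot+Q_i')-t_iY-\mu V)Z_0=0$. Since $Y$ and $V$ are radial, this gives a decomposition $w=w^-+w^+$ with $w^\pm\in\cX_{Q'}^\pm$ and $\|w^\pm\|\le C\|w\|$. For small $\delta_1$, \eqref{up} applies and gives
\[
\kappa\big(D(Q')+\|w^-\|^2+\|w^+\|^2\big)\le b-\Phi(z)+\|\Phi'(z)\|\,\|w^+\|.
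\]
We conclude by Young's inequality.
\end{proof}

\section{Proof of Theorem \ref{T1}}

Let $Q^0$ be an optimal packing, so that $\rho(Q^0)=\rho_0:=r_k/\eps_s$. Since $r_k\ge\kappa k^{-1/N}$, \eqref{ks} gives $\rho_0\ge\kappa s^{2/N}$ and $\ln k=O(\ln s)$. By Lemma \ref{collar} and \eqref{Us},
\begin{equation}\label{eta}
\eta:=2C_1D(Q^0)\le Ck\rho_0^{N-1}U_s(\rho_0)^2\longrightarrow0\qquad\text{as }k\to\infty.
\end{equation}

\begin{proposition}\label{crit}
For large $k$, the set $K:=\{z\in\cX:d(z)\le\delta_1,\ b-\eta\le\Phi(z)\le b\}$ contains a critical point of $\Phi$.
\end{proposition}

\begin{proof}
Suppose not. The set $K$ is closed and bounded, and bounded Palais--Smale sequences have convergent subsequences because $q<2^*$. So $\|\Phi'\|\ge\beta$ on $K$ for some $\beta>0$, which may depend on $k$. Choose a locally Lipschitz vector field $\xi$ on $\cX$ with $\|\xi\|\le1$ and $\Phi'\xi\ge0$ everywhere, and $\Phi'\xi\ge\frac12\|\Phi'\|$ on $K$. Let $\sigma_\tau$ be the flow of $-\xi$, and put $T:=4\eta/\beta$.

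\emph{Step 1: the test manifold.} Consider the triples $y=(Q,t,\mu)$ with $D(Q)+\|w^-\|^2<\delta^2$, where $w^-\in\cX_Q^-$ has coordinates $(t,\mu)$. Let $\mathcal M$ be the quotient of this open set by the permutations of the pairs $(Q_i,t_i)$. The action is free, so $\mathcal M$ is a manifold without boundary, of dimension $n:=k(N+1)+1$. The map $\gamma(y):=z_Q+w^-$ is continuous on $\mathcal M$. By \eqref{up},
\begin{equation}\label{gam}
\Phi(\gamma(y))\le b-\kappa\big(D(Q)+\|w^-\|^2\big)\le b-\kappa\,d(\gamma(y))^2.
\end{equation}

\emph{Step 2: $\Phi(\sigma_T\gamma(y))<b-\eta$ for all $y\in\mathcal M$.} Otherwise $b-\eta\le\Phi\le b$ along the trajectory for $0\le\tau\le T$. By \eqref{gam} and \eqref{eta}, the trajectory starts in $\{d<\delta_1/2\}$. By Proposition \ref{grad}, $\|\Phi'\|\ge\delta_1/C$ on $K\cap\{d\ge\delta_1/2\}$. To reach $\{d=\delta_1\}$, the trajectory would spend a time at least $\delta_1/2$ in this set, and $\Phi$ would drop by $\delta_1^2/C>\eta$. So it stays in $K$. But then $\Phi$ drops by at least $\beta T/2=2\eta$, a contradiction.

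\emph{Step 3: an intersection argument.} Define $\Pi:\cX\to\R^n$ by
\[
\Pi(\mu,\phi):=\Big(\mu,\Big(\int\phi\,Z_j(\cdot-Q_i^0)\Big)_{1\le i\le k,\ 0\le j\le N}\Big),
\]
so that $\ker\Pi=\cX_{Q^0}^+$. Consider $H(\tau,y):=\Pi(\sigma_\tau\gamma(y)-z_{Q^0})$ on the open set
\[
\mathcal U:=\{(\tau,y)\in[0,T]\times\mathcal M:\ \|\sigma_\tau\gamma(y)-z_{Q^0}\|<\delta\}.
\]
Suppose that $\sigma_\tau\gamma(y)=z_{Q^0}+w^+$ with $w^+\in\cX_{Q^0}^+$ and $\|w^+\|\le\delta$. By \eqref{low} and \eqref{gam},
\begin{equation}\label{zero}
b-\frac\eta2+\kappa\|w^+\|^2\le\Phi(\sigma_\tau\gamma(y))\le b-\kappa\big(D(Q)+\|w^-\|^2\big).
\end{equation}
Thus $\|w^+\|^2+D(Q)+\|w^-\|^2\le C\eta<\delta^2/2$, and the zero set of $H$ in $\mathcal U$ is compact. By \eqref{zero} and Step 2, $H(T,\cdot)$ has no zero.

Now let $H(0,y)=0$. Then $\mu=0$ and $|t|+\|W_Q-W_{Q^0}\|\le C\sqrt\eta$. The functions $W_Q$ and $W_{Q^0}$ are uniformly Lipschitz, so $W_Q(Q_i^0)=U(0)+o(1)$ uniformly in $i$. As $U$ is strictly decreasing, after relabeling we have $Q_i=Q_i^0+h_i$ with $\max_i|h_i|=o(1)$. Near such a point,
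\[
H(0,y)=\Big(\mu,\Big(\int\big[(U_s+t_iY+\mu V)(x-h_i)-U_s(x)\big]Z_j(x)\,dx\Big)_{i,j}\Big).
\]
For $\mu=0$ the equations decouple into $k$ copies of one system for $(h_i,t_i)\in\R^{N+1}$. This system is solved by $(0,0)$. As $s\to\infty$ it converges in $C^1_{loc}$ to the same system with $U$ in place of $U_s$. The Jacobian of the limit at $(0,0)$ is diagonal, with the nonzero entries $\int YZ_0$ and $-\int Z_j\partial_jU$. Hence $(Q^0,0,0)$ is the only zero of $H(0,\cdot)$, and it is nondegenerate.

The degree modulo $2$ (see \cite[Chapter 5]{H}) is therefore $1$ at $\tau=0$ and $0$ at $\tau=T$. This contradicts its invariance under homotopies with compact zero set.
\end{proof}

\begin{proof}[Completion of the proof of Theorem \ref{T1}]
Let $(\mu,v)$ be the critical point of Proposition \ref{crit}. By Proposition \ref{grad}, there is a configuration $Q$ with
\[
k\mu^2+\|v-W_Q\|^2+D(Q)\le C\eta\to0.
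\]
By Lemma \ref{sign}, $v>0$. So $u_k:=s\,v(\cdot/\eps_s)$ and $\lambda_k:=(1+\mu)\eps_s^{-2}$ solve \eqref{eq}--\eqref{mass}. Part (ii) holds with $U^k:=U_s$ and $P_i^k:=\eps_sQ_i$. The first two limits in (i) follow from $\mu\to0$ and \eqref{ks}. Since $J_s(v)=\Phi(\mu,v)-km_s/2=k(E_s-m_s/2)+o(1)$, we have
\[
\eps_s^2J(u_k)=c\Big(\frac{E_s}{m_s}-\frac12\Big)+o(1)\longrightarrow\frac cm\Big(\frac12\|\nabla U\|_2^2-\frac1p\|U\|_p^p\Big),
\]
and \eqref{poho} gives the third limit. Finally, Lemma \ref{collar}, \eqref{eta} and \eqref{Us} give
\[
e^{(\rho_0-\rho(Q))/C}\le\frac{U_s(\rho(Q))^2}{U_s(\rho_0)^2}\le Ck\rho_0^{N-1}.
\]
Hence $\rho_0-\rho(Q)=O(\ln k+\ln\rho_0)=o(\rho_0)$, which is (iii).
\end{proof}

\section{Mountain pass solutions}

Here $\Omega$ is smooth. For small $c$ choose $s$ with $s^2\eps_s^Nm/2=c$; then $s\to\infty$ as $c\to0$. We work with $J_s$ on $S:=\{v\in H^1(\Omega_s):\|v\|_2^2=m/2\}$. Put
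\[
A:=\int_{\R^N_+}|\nabla U|^2,\qquad P:=\int_{\R^N_+}U^p=A+\frac m2,\qquad b_0:=\frac A2-\frac Pp.
\]
By \eqref{poho}, $A=\gamma_pP$ and $b_0>0$. The infimum of $\|v\|^2/\|v\|_p^2$ over $H^1(\R^N_+)$ is $P^{1-2/p}$, and the infimum over $H^1(\R^N)$ is larger. By the asymptotics of the least energy due to Ni and Takagi \cite{NT},
\begin{equation}\label{sob}
\|v\|^2\ge(1-o(1))P^{1-2/p}\|v\|_p^2\qquad\forall v\in H^1(\Omega_s),\quad\text{as }s\to\infty.
\end{equation}
Fix $\theta>0$ such that $\big((\sqrt A+3\theta)^2+m/2\big)^{p/2}<2P^{p/2}$.

\begin{lemma}\label{annulus}
There is $\beta>0$ such that, for large $s$, we have $\|(J_s|_S)'(v)\|\ge\beta$ whenever $v\in S$, $J_s(v)\le b_0+\beta$ and $\sqrt A+\theta\le\|\nabla v\|_2\le\sqrt A+3\theta$.
\end{lemma}

\begin{proof}
Otherwise, by \eqref{g}, there are $s_n\to\infty$, functions $v_n$ in this range of norms and numbers $\lambda_n\to\lambda$ such that $\limsup J_{s_n}(v_n)\le b_0$ and
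\[
-\Delta v_n+\lambda_nv_n-|v_n|^{p-2}v_n\to0\quad\text{in the norm of }H^1(\Omega_{s_n})^*.
\]
We may assume that $\|\nabla v_n\|_2^2\to A'>A$ and $\|v_n\|_p^p\to P'$. By \eqref{sob}, $P'<2P$. Testing with $v_n$ and using the energy bound, we find
\begin{equation}\label{AP}
P'=A'+\lambda\frac m2,\qquad P'-P\ge\frac p2(A'-A).
\end{equation}
In particular $\lambda>1$. Since $P'>0$, Lions' lemma shows that suitable translates of $v_n$ converge weakly and locally to some $v\ne0$. It solves $-\Delta v+\lambda v=|v|^{p-2}v$, either in $\R^N$ or in a half-space with Neumann conditions. Hence $\|v\|^2\le\|v\|_p^p$, and so $\|v\|_p^p\ge P$.

Let $\phi_n$ be the difference of $v_n$ and the corresponding translate of $v$, extended by reflection if necessary. By the Brezis--Lieb lemma,
\[
\|\phi_n\|_p^p\to P'-\|v\|_p^p<P,\qquad\|\phi_n\|^2\le\|\phi_n\|_p^p+o(1).
\]
Then \eqref{sob} forces $\|\phi_n\|\to0$. The Pohozaev identity for $v$ now gives $A'=\gamma_pP'$. Together with $A=\gamma_pP$ and \eqref{AP}, this yields $p\gamma_p\le2$, a contradiction.
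\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
Let $\eta:=\min\{\beta,\beta\theta/8,b_0/2\}$, and let $v_0$ be the positive constant in $S$. Then $J_s(\pm v_0)=o(1)$. Let $b_s$ be the infimum of $\max J_s\circ\gamma$ over all paths $\gamma$ in $S$ from $v_0$ to
\[
\mathcal E:=\{v\in S:\ \|\nabla v\|_2^2>A,\ J_s(v)\le b_0-\eta\}.
\]
By \eqref{sob} and \eqref{g}, for large $s$,
\begin{equation}\label{barrier}
J_s\ge b_0-\eta/2\quad\text{on }S\cap\{\|\nabla v\|_2^2=A\}.
\end{equation}
So $b_s\ge b_0-\eta/2$.

For an upper bound, fix $x_0\in\partial\Omega$, and let $v_\tau\in S$ be the positive multiple of $U(\tau(\cdot-x_0/\eps_s))$. Locally uniformly in $\tau>0$,
\[
\|\nabla v_\tau\|_2^2\to A\tau^2,\qquad J_s(v_\tau)\to\frac A2\tau^2-\frac Pp\tau^{p\gamma_p}\le b_0.
\]
For a large fixed $\tau$ we have $v_\tau\in\mathcal E$. For a small fixed $\tau$, the normalized segment from $v_0$ to $v_\tau$ has energy at most $A\tau^2+o(1)<b_0$. Hence $b_s<b_0+\eta$ for large $s$. We fix such an $s$.

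Take paths $\gamma_n$ as above with $\max J_s\circ\gamma_n\to b_s$. If $\gamma_n$ reaches $\|\nabla v\|_2=\sqrt A+2\theta$, we stop it at the first such point. We then continue along a pseudo-gradient line on $S$ of speed at most $1$. By Lemma \ref{annulus}, this line enters $\mathcal E$ within time $4\eta/\beta\le\theta/2$. So we may assume that $\|\nabla v\|_2\le\sqrt A+3\theta$ on all $\gamma_n$. If $f$ is odd, we also replace $\gamma_n$ by $|\gamma_n|$.

Along a subsequence, the end points $\gamma_n(1)$ converge to some $w\in S$, weakly in $H^1$ and strongly in $L^q$. By convexity of the Dirichlet integral, $J_s\le b_0-\eta+o(1)$ on the normalized segment from $\gamma_n(1)$ to $w$, and $J_s(w)\le b_0-\eta$. By \eqref{barrier}, $w\in\mathcal E$. Appending these segments, we see that $b_s$ is the mountain pass level between $v_0$ and $w$, and that it is approached by a bounded sequence of paths.

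The quantitative deformation lemma \cite[Lemma 5.15]{W} gives a Palais--Smale sequence at level $b_s$ whose distance from these paths tends to $0$. It is bounded, so a subsequence converges to a critical point $v$. This is nonconstant because $b_s>J_s(\pm v_0)$. If $f$ is odd, then $v\ge0$, and hence $v>0$. Scaling back completes the proof.
\end{proof}

\section{Sign-changing solutions}

We need two tools. The first is a finite dimensional form of the Morse index estimate of Tanaka \cite{T}.

\begin{lemma}\label{morse}
Let $\Psi\in C^2(\R^n)$ be even, with $\Psi(x)\to-\infty$ as $|x|\to\infty$ and $\Psi'(x)x<0$ for large $|x|$. Let $E$ be a subspace of dimension $k<n$. Then $\Psi$ has a critical point $x$ with $\Psi(x)\le\max_E\Psi$ such that $\Psi''(x)\le0$ on a subspace of dimension $k$.
\end{lemma}

\begin{proof}
Let $\ell:=\max_E\Psi$. Take a closed ball $B$ centered at $0$ with $\Psi<\ell$ and $\Psi'(x)x<0$ on $\partial B$. Suppose the claim is false. By compactness there is $\eps>0$ such that $\Psi''$ has at least $n-k+1$ positive eigenvalues at every critical point in $B\cap\{\Psi\le\ell+\eps\}$. This property, and the conditions on $\partial B$, persist under perturbations that are small in $C^2(B)$. After mollifying, we may thus assume that $\Psi$ is smooth and even, with $\Psi<\ell+\eps/2$ on $E\cap B$.

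Choose a regular value $\ell'\in(\ell+\eps/2,\ell+\eps)$, and put $M:=B\cap\{\Psi\ge\ell'\}$. This set is symmetric and disjoint from $E$. Perturb $\Psi$ away from $M$, not necessarily evenly, so that its critical points in $B\setminus M$ are nondegenerate. By Morse theory for $-\Psi$, the ball $B$ is obtained from $M$, up to homotopy, by attaching cells of dimension at least $n-k+1$. Hence $M$ is nonempty and $(n-k-1)$-connected.

Extending over one hemisphere at a time, we obtain an odd continuous map $\mathbb S^{n-k}\to M$. Composing it with the orthogonal projection onto $E^\perp\cong\R^{n-k}$ gives an odd map without zeros. This contradicts the Borsuk--Ulam theorem.
\end{proof}

Let $\mathcal H=H^1(\Omega)$ in the Neumann case and $\mathcal H=H_0^1(\Omega)$ in the Dirichlet case. The second tool is the Cwikel--Lieb--Rozenblum inequality \cite[Theorem XIII.12]{RS}: for $N\ge3$ and $\mathcal W\ge0$, the operator $-\Delta-\mathcal W$ in $\R^N$ has at most $C_N\int\mathcal W^{N/2}$ negative eigenvalues. Using a bounded linear extension operator $\mathcal H\to H^1(\R^N)$, we deduce that
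\begin{equation}\label{clr}
\|\phi\|^2\le\int_\Omega\mathcal W\phi^2\ \text{ for all $\phi$ in a subspace $\mathcal H'\subset\mathcal H$}\quad\Longrightarrow\quad\dim\mathcal H'\le C\int_\Omega\mathcal W^{N/2}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{T3}]
Constants may depend on $\Omega$, $f$ and $c$, but not on $k$ or $n$. By $(h_3)$,
\begin{equation}\label{h3}
F(t)\ge-C,\qquad\tfrac12f(t)t-F(t)\ge\tfrac1C|t|^p-C,\qquad|f'(t)|\le C(1+|t|^{p-2}).
\end{equation}
Let $\Lambda_1\le\Lambda_2\le\cdots$ be the eigenvalues of $-\Delta$ in $\mathcal H$, and let $\mathcal H_n$ be the span of the first $n$ eigenfunctions. Comparison with the Dirichlet problem in a cube contained in $\Omega$ gives $\Lambda_k\le Ck^{2/N}$. Fix $k$, and for $n>k$ define
\[
\Psi_n(u):=J(u)-\Big(\frac{\|u\|_2^2}c\Big)^n,\qquad u\in\mathcal H_n.
\]
This function satisfies the assumptions of Lemma \ref{morse}. For large $n$,
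\[
\max_{\mathcal H_k}\Psi_n\le\sup_{\tau\ge0}\Big(\frac{c\Lambda_k}2\tau-\tau^n\Big)+C\le c\Lambda_k+C\le Ck^{2/N}.
\]
Let $u_n$ be the critical point given by Lemma \ref{morse} with $E=\mathcal H_k$. Put $\tau_n:=\|u_n\|_2^2/c$ and $\lambda_n:=-\frac{2n}c\tau_n^{n-1}$. Then
\begin{equation}\label{gal}
\int_\Omega\big(\nabla u_n\cdot\nabla\phi+\lambda_nu_n\phi-f(u_n)\phi\big)=0\qquad\forall\phi\in\mathcal H_n.
\end{equation}
Moreover,
\[
\Psi_n(u_n)=\Psi_n(u_n)-\tfrac12\Psi_n'(u_n)u_n=\int_\Omega\big(\tfrac12f(u_n)u_n-F(u_n)\big)+(n-1)\tau_n^n,
\]
so \eqref{h3} gives
\begin{equation}\label{bound}
\|u_n\|_p^p+n\tau_n^n\le Ck^{2/N}.
\end{equation}
In particular $\tau_n\le1$ for large $n$.

We now use the Morse index. If $\int_\Omega u_n\phi=0$, then
\[
\Psi_n''(u_n)[\phi,\phi]=\int_\Omega\big(|\nabla\phi|^2+\lambda_n\phi^2-f'(u_n)\phi^2\big).
\]
So \eqref{clr} applies to a subspace of dimension $k-1$, with $\mathcal W=1+|\lambda_n|+|f'(u_n)|$. The condition $p\le2^*$ means that $N(p-2)/2\le p$. Thus, by \eqref{h3} and \eqref{bound},
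\[
k-1\le C\big(|\lambda_n|^{N/2}+1+\|u_n\|_p^p\big)\le C|\lambda_n|^{N/2}+Ck^{2/N}.
\]
Since $N\ge3$, it follows that $|\lambda_n|\ge k^{2/N}/C$ for $k\ge k_0$, where $k_0$ does not depend on $n$. Then $\tau_n^{n-1}\ge1/(Cn)$, and hence $\tau_n\to1$ as $n\to\infty$. By \eqref{bound}, $|\lambda_n|\le Ck^{2/N}$ for large $n$. Taking $\phi=u_n$ in \eqref{gal} shows that $\{u_n\}$ is bounded in $\mathcal H$.

Along a subsequence, $\lambda_n\to\lambda$, and $u_n\to u$ weakly in $\mathcal H$, strongly in $L^2(\Omega)$ and almost everywhere. Also $f(u_n)\rightharpoonup f(u)$ in $L^{p/(p-1)}(\Omega)$. So $\|u\|_2^2=c$, and by \eqref{gal} the pair $(u,\lambda)$ is a solution with the stated bounds on $\lambda$. Strong convergence in $\mathcal H$ is not needed, which is why $p=2^*$ is allowed.

Finally, suppose that $u$ does not change sign, say $u\ge0$. We test with the positive first eigenfunction and use $f(t)\ge-Ct$ for $t\ge0$. This gives $\lambda\ge-\Lambda_1-C$, which is impossible for large $k$.
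\end{proof}

\begin{remark}\label{plane}
The same proof gives infinitely many sign-changing solutions for $N=2$ and $2<p<\infty$. In \eqref{clr} one replaces $N/2$ by any $r>1$, using the Lieb--Thirring inequality \cite{LT} to count the eigenvalues of $-\Delta-\mathcal W$ in $(-\infty,-1]$. For $1<r<p/(p-2)$ we obtain $k-1\le C|\lambda_n|^r+Ck^{r(p-2)/p}$. Hence $|\lambda_n|\ge k^{1/r}/C$ for large $k$, and the rest of the argument is unchanged.
\end{remark}

\begin{thebibliography}{99}\small
\bibitem{AW} N. Ackermann, T. Weth, Unstable normalized standing waves for the space periodic NLS, Anal. PDE 12 (2019), 1177--1213.
\bibitem{AM} A. Ambrosetti, A. Malchiodi, Perturbation Methods and Semilinear Elliptic Problems on $\R^n$, Birkh\"auser, 2006.
\bibitem{AWZ} W. Ao, J. Wei, J. Zeng, An optimal bound on the number of interior spike solutions for the Lin--Ni--Takagi problem, J. Funct. Anal. 265 (2013), 1324--1356.
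\bibitem{BL} A. Bahri, P.-L. Lions, Morse index of some min-max critical points I, Comm. Pure Appl. Math. 41 (1988), 1027--1037.
\bibitem{BGT} N. H. Bingham, C. M. Goldie, J. L. Teugels, Regular Variation, Cambridge Univ. Press, 1987.
\bibitem{BES} B. Buffoni, M. J. Esteban, E. S\'er\'e, Normalized solutions to strongly indefinite semilinear equations, Adv. Nonlinear Stud. 6 (2006), 323--347.
\bibitem{BJ} J. Byeon, L. Jeanjean, Standing waves for nonlinear Schr\"odinger equations with a general nonlinearity, Arch. Ration. Mech. Anal. 185 (2007), 185--200.
\bibitem{CPS} G. Cerami, D. Passaseo, S. Solimini, Infinitely many positive solutions to some scalar field equations with nonsymmetric coefficients, Comm. Pure Appl. Math. 66 (2013), 372--413.
\bibitem{CLSZ} X. Chang, Y. Li, Y. Sato, Y. Zhang, Normalized solutions for a class of gradient-type Schr\"odinger systems under Neumann boundary conditions in bounded domains, arXiv:2607.11051.
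\bibitem{CRZ} X. Chang, V. D. R\u adulescu, Y. Zhang, Solutions with prescribed mass for $L^2$-supercritical NLS equations under Neumann boundary conditions, arXiv:2503.15858.
\bibitem{GW} D. Galant, T. Weth, Normalized solutions of Nehari--Pankov type to mass-supercritical indefinite variational problems, arXiv:2601.10941.
\bibitem{GuW} C. Gui, J. Wei, Multiple interior peak solutions for some singularly perturbed Neumann problems, J. Differential Equations 158 (1999), 1--27.
\bibitem{HT} J. Hirata, K. Tanaka, Nonlinear scalar field equations with $L^2$ constraint: mountain pass and symmetric mountain pass approaches, Adv. Nonlinear Stud. 19 (2019), 263--290.
\bibitem{H} M. W. Hirsch, Differential Topology, Springer, 1976.
\bibitem{J} L. Jeanjean, Existence of solutions with prescribed norm for semilinear elliptic equations, Nonlinear Anal. 28 (1997), 1633--1659.
\bibitem{K} M. K. Kwong, Uniqueness of positive solutions of $\Delta u-u+u^p=0$ in $\R^n$, Arch. Ration. Mech. Anal. 105 (1989), 243--266.
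\bibitem{LT} E. H. Lieb, W. Thirring, Inequalities for the moments of the eigenvalues of the Schr\"odinger Hamiltonian and their relation to Sobolev inequalities, in: Studies in Mathematical Physics, Princeton Univ. Press, 1976, 269--303.
\bibitem{LNW} F.-H. Lin, W.-M. Ni, J. Wei, On the number of interior peak solutions for a singularly perturbed Neumann problem, Comm. Pure Appl. Math. 60 (2007), 252--281.
\bibitem{NT} W.-M. Ni, I. Takagi, Locating the peaks of least-energy solutions to a semilinear Neumann problem, Duke Math. J. 70 (1993), 247--281.
\bibitem{NTV} B. Noris, H. Tavares, G. Verzini, Existence and orbital stability of the ground states with prescribed mass for the $L^2$-critical and supercritical NLS on bounded domains, Anal. PDE 7 (2014), 1807--1838.
\bibitem{PPVV} B. Pellacci, A. Pistoia, G. Vaira, G. Verzini, Normalized concentrating solutions to nonlinear elliptic problems, J. Differential Equations 275 (2021), 882--919.
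\bibitem{PV} D. Pierotti, G. Verzini, Normalized bound states for the nonlinear Schr\"odinger equation in bounded domains, Calc. Var. Partial Differential Equations 56 (2017), Paper No. 133.
\bibitem{RS} M. Reed, B. Simon, Methods of Modern Mathematical Physics IV, Academic Press, 1978.
\bibitem{S} N. Soave, Normalized solutions to the NLS equation in the ball for any prescribed mass, arXiv:2609.15141.
\bibitem{SZ} L. Song, W. Zou, Exact number of positive solutions and existence of sign-changing solutions with prescribed mass for NLS on bounded domains, arXiv:2603.16730.
\bibitem{T} K. Tanaka, Morse indices at critical points related to the symmetric mountain pass theorem and applications, Comm. Partial Differential Equations 14 (1989), 99--128.
\bibitem{WY} J. Wang, Z. Yin, Normalized solutions to critical and supercritical Schr\"odinger equations in a ball, arXiv:2610.04935.
\bibitem{W} M. Willem, Minimax Theorems, Birkh\"auser, 1996.
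\end{thebibliography}

\end{document}
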